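\documentclass[nofootinbib,aps,prd,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{The Faddeev-Popov Determinant in Landau Gauge:\\
Convexity of the Gauge-Fixed Measure\\
and a Pointwise Bound on the $2d$ Gluon Propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Landau-gauge gluon propagator $\mathcal{D}(p)$ of two-dimensional SU($N_c$) lattice Yang-Mills theory, without truncations. The restriction to the first Gribov region is known to bound the integral of $\mathcal{D}(p)/p^2$, which gives $\mathcal{D}(0)=0$ provided that the infrared limit exists. Here we prove that, at strong coupling, the propagator does tend to zero, and we obtain a rate. In particular, for the logarithmic definition of the gluon field and the Wilson action with $\beta<N_c^2/48$, we find $g^2N_c\,\mathcal{D}(p)\leq[4\pi+o(1)]/\ln(1/|p|)$. The bound holds momentum by momentum, uniformly in the volume and in $N_c$. For the zero mode of an $L\times L$ lattice it becomes $g^2N_c\,\mathcal{D}(0)\leq[4\pi+o(1)]/\ln L$. These results apply to the absolute Landau gauge and to the Faddeev-Popov measure on the whole Gribov region. They follow from an exact inequality relating $\mathcal{D}(p)$, the free ghost loop and the one-loop Gribov form-factor. On the contrary, we show by examples that neither statement is a consequence of the restriction to the Gribov region alone. Finally, we extend the bound to the continuum theory with the gauge fixed on a coarse grid, and we show that at any coupling a logarithmic bound would follow from a volume-independent spectral gap of the gauge-fixed measure.
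\end{abstract}

\maketitle

\section{Introduction}

The infrared (IR) behavior of the gluon and ghost propagators in Landau gauge has long served as a test of ideas about color confinement (see \cite{AvS,VZ,Pereira} for reviews). Truncated Dyson-Schwinger equations (DSEs) have a scaling solution \cite{Zw02,LvS}, in which the gluon propagator $\mathcal{D}(p)$ vanishes at zero momentum, and massive solutions \cite{Boucaud,ABP}, in which it does not. Simulations on large lattices favor the massive behavior in three and four dimensions, while in two dimensions they indicate $\mathcal{D}(0)=0$ \cite{Maas07,CM08}. Indeed, the $2d$ zero-momentum propagator keeps decreasing with the lattice side, both at weak coupling \cite{CM11} and at $\beta=0$ \cite{CM10,MPSSS}. It has, however, been questioned whether this trend continues to arbitrarily large volumes \cite{Maas09}.

\vskip 3mm
The analytic explanations of the $2d$ data start from the treatment of Gribov copies \cite{Gribov}. Landau gauge is fixed by minimizing the norm of the gluon field along each gauge orbit. The local minima form the first Gribov region $\Omega$, where the Faddeev-Popov operator $\M$ is positive, and the absolute minima form the fundamental modular region $\Lambda$. In Gribov's formulation, positivity of $\M$ becomes the no-pole condition $\sigma(p^2)<1$ on the ghost form-factor. Following earlier work \cite{DSVV}, Cucchieri, Dudal and Vandersickel \cite{CDV} observed that the $2d$ one-loop form-factor
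\begin{equation}
\sigma_1(p^2)=\frac{g^2N_c}{8\pi}\int_0^\infty\dd q^2\,\frac{\mathcal{D}(q)}{\max(p^2,q^2)}
\label{eq:sigmacont}
\end{equation}
diverges logarithmically at small $p$ if $\mathcal{D}(0)>0$. They concluded that $\mathcal{D}(0)=0$ for any sufficiently regular propagator, and they extended the argument to the ghost DSE under an assumption on the ghost-gluon vertex. Numerical DSE solutions agree with this conclusion \cite{HMvS}.

The assumption on the vertex was removed by Zwanziger \cite{Zw13}. Using ellipsoidal bounds on $\Omega$ \cite{DZ,Zw91}, he proved that any gauge fixing into $\Omega$ gives
\begin{equation}
\frac{d-1}{d}\int\frac{\dd^dq}{(2\pi)^d}\,\frac{g^2\mathcal{D}(q)}{q^2}\;\leq\;N_c\;,
\label{eq:zwanziger}
\end{equation}
together with a lattice analog. To our knowledge this is the strongest exact result on the problem. Being a bound on an integral, it implies $\liminf_{p\to0}\mathcal{D}(p)=0$ for $d=2$. It does not show that $\mathcal{D}(p)$ has a limit, it gives no estimate at a given momentum, and it does not force the zero mode measured on finite lattices to vanish with increasing volume. As we will see, these questions cannot be settled by looking only at the region in which the configurations lie. One has to use the measure.

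\vskip 3mm
In this work we use the Faddeev-Popov determinant for this purpose. At one loop the determinant contributes the ghost loop to the gluon self-energy, and in $2d$ this loop grows logarithmically in the IR \cite{TW}. We turn this perturbative observation into an exact inequality. Let $D(p)=g^2\mathcal{D}(p)$ be the propagator on a periodic $L\times L$ lattice, with the logarithmic definition of the gluon field \cite{FN,Ilgenfritz}, and set (in lattice units)
\begin{equation}
\hat p_\mu=2\sin(p_\mu/2)\;,\qquad \bar p=\max\left(|\hat p|,\,4/L\right)\;,\qquad \ell(p)=\ln\left(8/\bar p\right)>1\;.
\end{equation}
Consider the Wilson action with $\gamma\equiv1-48\beta/N_c^2$ in the interval $(0,1]$. Consider also either the absolute Landau gauge or the Faddeev-Popov measure on $\Omega$. Our main result is that, for all $N_c\geq2$, all $L\geq3$ and every lattice momentum $p$, including $p=0$,
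\begin{equation}
N_c\,D(p)\;\leq\;\frac{4\pi}{\ell(p)}\;+\;\frac{C}{\gamma}\,\frac{\ln[2\ell(p)]}{\ell(p)^2}\;.
\label{eq:main}
\end{equation}
Here and below, $C$ stands for a numerical constant, independent of all parameters, whose value may change from line to line. Thus $D(p)$ tends to zero for $p\to0$ and $L\to\infty$, in whatever way the two limits are taken. Note that the range of couplings is narrower than for Eq.\ (\ref{eq:zwanziger}). It includes the limit $\beta=0$, but not the approach to the continuum.

In Section \ref{sec:measure} we show that the gauge-fixed measure is log-concave on a convex set. In Section \ref{sec:loop} we derive the inequality between $D(p)$, the ghost loop and $\sigma_1$, and we deduce Eq.\ (\ref{eq:main}). Other actions and weaker couplings are discussed in Section \ref{sec:beyond}. Section \ref{sec:examples} gives ensembles inside $\Lambda$ whose propagator does not tend to zero. Our conclusions are in Section \ref{sec:concl}, and three Appendices contain the more technical steps.

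\section{The Logarithmic Landau Gauge and the Faddeev-Popov Measure}
\label{sec:measure}

\subsection{Definitions and Set Up}
\label{sec:setup}

We represent su($N_c$) by anti-Hermitian matrices, with scalar product $X\cdot X'=-2\,\tr(XX')$ and orthonormal basis $t^b$. The lattice has $V=L^2$ sites. A link $e=(x,\mu)$ runs from $x$ to $y=x+\hat\mu$ and transforms as $U_e^w=w_xU_ew_y^{-1}$. We write $\nabla_e\omega=\omega_y-\omega_x$ and $\|A\|^2=\sum_e|A_e|^2$. The gauge is fixed by minimizing
\begin{equation}
\mathcal{E}[U]=\frac12\sum_e\rho(U_e)^2\;,\qquad \rho(U)=\min\left\{|X|:e^X=U\right\}\;,
\end{equation}
where $\rho$ is the geodesic distance from the identity. The gluon field $A_e$ is the shortest logarithm of $U_e$, so that it includes the factor $g$. The shortest logarithm is unique exactly when it lies in the convex set
\begin{equation}
\mathcal{B}=\left\{X:\|\ad X\|_{\rm op}<2\pi\right\}
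\end{equation}
(see Appendix \ref{app:FP}). On $\mathcal{B}$ the Haar measure has density $J(X)=\det[\sinh(\ad X/2)/(\ad X/2)]$.

Let $\mathcal{T}$ be the linear space of transverse fields, for which $(\partial\cdot A)_x=\sum_\mu(A_{x,\mu}-A_{x-\hat\mu,\mu})=0$, and let $\mathcal{T}_{\mathcal B}$ be the subset where all $A_e\in\mathcal{B}$. Under $w_x=e^{s\omega_x}$ the field changes at the rate
\begin{equation}
\delta_\omega A_e=-R(A_e)\,\nabla_e\omega-\frac12\,[A_e,\omega_x+\omega_y]\;,\qquad R(X)=\frac{\ad X}{2}\coth\frac{\ad X}{2}\;,
\end{equation}
as follows from the derivative of the exponential map. The first variation of $\mathcal{E}$ is then $-\sum_eA_e\cdot\nabla_e\omega$. Differentiating once more we obtain the Faddeev-Popov operator
\begin{equation}
\M(A)=\nabla^TR(A)\nabla+\M_1(A)\;,\qquad
[\M_1(A)\omega]_x=\frac12\sum_\mu\left([A_{x-\hat\mu,\mu},\omega_{x-\hat\mu}]-[A_{x,\mu},\omega_{x+\hat\mu}]\right)\;.
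\label{eq:M}
\end{equation}
For transverse $A$ one has $\delta_\omega(\partial\cdot A)=\M\omega$, and both terms in Eq.\ (\ref{eq:M}) annihilate constant $\omega$. From now on these operators, their traces and their determinants are restricted to fields $\omega$ with zero mean.

Two features of Eq.\ (\ref{eq:M}) will be needed. First, $R$ is symmetric in the color indices, whereas $\M_1$ is linear in $A$ and antisymmetric in them. Second, the eigenvalues of $R$ have the form $(\theta/2)\cot(\theta/2)\leq1$, with $|\theta|<2\pi$. Thus
\begin{equation}
\M(A)\leq\M_0+\M_1(A)\;,\qquad \M_0=\nabla^T\nabla\;.
\label{eq:Mupper}
\end{equation}

The Gribov region is $\Omega=\{A\in\mathcal{T}_{\mathcal B}:\M(A)>0\}$. We study the probability measures proportional to
\begin{equation}
e^{-W(A)}\,\dd A\;,\qquad W=S-\sum_e\ln J(A_e)-\ln\det\M(A)\;,
\label{eq:measure}
\end{equation}
on $\Omega$ and on the interior of $\Lambda$. The first is Gribov's prescription, with a sharp cutoff at the horizon. The second is exactly the distribution of the Yang-Mills field after fixing the absolute Landau gauge, as we show in Appendix \ref{app:FP}.

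We assume that the action $S$ is a smooth function of $A$, invariant under lattice translations, rotations by $\pi/2$ and constant color rotations. We also assume that its second derivative along any direction $v$ obeys
\begin{equation}
S''(v,v)\geq-\kappa\,\|v\|^2\;,\qquad \kappa\geq0\;,\qquad \gamma\equiv1-\frac{12\,\kappa}{N_c}>0\;.
\label{eq:hyp}
\end{equation}
For the Wilson action $S=\beta\sum_P(1-\mathrm{Re}\,\tr\,U_P/N_c)$ one can take $\kappa=4\beta/N_c$ (see Appendix \ref{app:hess}), which gives the value of $\gamma$ quoted in the Introduction. We will prove Eq.\ (\ref{eq:main}) for every action satisfying these hypotheses.

Finally, we expand $A$ in the orthonormal transverse modes
\begin{equation}
h_{x,\mu}=V^{-1/2}\,e^{ip\cdot x}\,\epsilon_\mu\,t^b\;,\qquad \sum_\mu\left(1-e^{-ip_\mu}\right)\epsilon_\mu=0\;,\qquad|\epsilon|=1\;,
\label{eq:modes}
\end{equation}
with $p\in(-\pi,\pi]^2$. There is $n_p=1$ polarization for $p\neq0$, and there are $n_0=2$ polarizations for $p=0$. By symmetry, the coefficients of $A$ in this basis have zero mean and a diagonal covariance that depends only on $p$. This covariance is the propagator $D(p)$.

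\subsection{Convexity of the Regions $\Lambda$ and $\Omega$}
\label{sec:convex}

In the continuum both regions are convex \cite{STSF,Zw82,vanBaal}, while for the standard lattice functional only a weaker property is available \cite{GOZ}. Here we show that the continuum argument carries over to the logarithmic gauge, once gauge transformations are extended along the links.

The quantity $\rho(U)^2$ is the minimum of the integrated squared velocity over all paths joining $1$ to $U$ in unit time. Any path from $1$ to $w_xe^{A_e}w_y^{-1}$ can be written as $w_xe^{tA_e}u_e(t)^{-1}$, with $u_e(0)=w_x$ and $u_e(1)=w_y$. Its speed is $|A_e-j_e|$, where $j_e=u_e^{-1}\dot u_e$. Therefore
\begin{equation}
f_w(A)\equiv\mathcal{E}\left[(e^A)^w\right]-\frac12\|A\|^2=\min_u\sum_e\int_0^1\dd t\left(\frac12|j_e|^2-A_e\cdot j_e\right)\;.
\label{eq:fw}
\end{equation}
The right-hand side is a minimum of affine functions of $A$. Hence $f_w$ is concave for every fixed $w$.\footnote{In the theory of optimal transport this kind of concavity of a squared distance is known as non-negative cross-curvature \cite{KM}.}

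As a first consequence, every local minimum of $\mathcal{E}$ lies in $\mathcal{T}_{\mathcal B}$. Indeed, choose any shortest logarithms $A_e$ of its links, and take $w=e^{s\omega}$ at one site $x$ and $w=1$ elsewhere. With geodesic paths $u_e$, Eq.\ (\ref{eq:fw}) gives $f_w\leq s\,\omega\cdot(\partial\cdot A)_x+2s^2|\omega|^2$, so that $\partial\cdot A=0$. This holds for every choice of logarithms. Since a different choice on a single link would change the divergence, all of them are unique. It follows that
\begin{equation}
\Lambda=\left\{A\in\mathcal{T}_{\mathcal B}:f_w(A)\geq0\ \mbox{for all}\ w\right\}
\end{equation}
is convex. At the same time, for $A\in\mathcal{T}_{\mathcal B}$ we have
\begin{equation}
\omega\cdot\M(A)\,\omega=\lim_{s\to0}\frac{1}{s^2}\left[f_{\exp(s\omega)}(A)+f_{\exp(-s\omega)}(A)\right]\;,
\end{equation}
which is a limit of concave functions. Thus $\M$ is a concave operator-valued function of $A$, and $\Omega$ is convex too. Moreover, $\M\geq0$ on $\Lambda$ and $\M(0)>0$. An interior point of $\Lambda$ lies strictly between $0$ and another point of $\Lambda$, or is $0$ itself, and so it belongs to $\Omega$.

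\subsection{Second Derivative of the Effective Action}

Let a dot now denote the derivative along the line $A+sv$, with $v\in\mathcal{T}$. On $\Omega$, the second derivative of $-\ln\det\M$ is $\tr(\M^{-1}\dot\M)^2-\tr(\M^{-1}\ddot\M)$. The last term is non-negative, because $\ddot\M\leq0$. The Haar measure contributes at least $N_c\|v\|^2/12$ (see Appendix \ref{app:hess}). With Eq.\ (\ref{eq:hyp}) we find
\begin{equation}
W''(v,v)\;\geq\;\frac{\gamma N_c}{12}\,\|v\|^2+\tr\left(\M^{-1}\dot\M\,\M^{-1}\dot\M\right)\;.
\label{eq:hessian}
\end{equation}
The first term expresses the dominance of the Haar measure over the action at strong coupling, an idea used by Shen, Zhu and Zhu \cite{SZZ} for the theory without gauge fixing. The second term is the ghost loop in the background $A$.

We can now use the Brascamp-Lieb inequality \cite{BL}, in the form valid on convex domains \cite{BoLe}. It states that, if $W$ is twice continuously differentiable on an open convex set and $W''$ is positive definite, then any linear function $\phi$ satisfies
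\begin{equation}
\Var\,\phi\;\leq\;\left\langle\,\sup_{v\neq0}\frac{\phi(v)^2}{W''(v,v)}\right\rangle
\label{eq:BL}
\end{equation}
in the probability measure proportional to $e^{-W}$. Keeping only the first term of Eq.\ (\ref{eq:hessian}), and taking for $\phi$ the real and imaginary parts of a Fourier coefficient, we get the preliminary estimate
\begin{equation}
N_c\,D(p)\leq12/\gamma\;.
\label{eq:apriori}
\end{equation}
The vanishing of $D(p)$ will come from the second term.

\section{The Ghost Loop as a Bound on the Gluon Propagator}
\label{sec:loop}

The last term in Eq.\ (\ref{eq:hessian}) contains the inverse of $\M$ in an arbitrary background, on which we have little control. In this Section we first trade it for an expression that is quadratic in $A$. Its average then involves only the gluon propagator, and we obtain a closed inequality for $D(p)$.

\subsection{A Variance Inequality}

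Let $Q$ be a real symmetric operator on the ghost fields, independent of $A$, whose matrix elements $Q_{xy}^{bc}$ are antisymmetric in $b,c$. We consider the linear function
\begin{equation}
\phi(A)=\tr\left[Q\,\M_1(A)\right]\;.
\end{equation}
From Eq.\ (\ref{eq:M}) we have $\dot\M=\M_1(v)+\nabla^T\dot R\,\nabla$. Since $\dot R$ is symmetric in color, its contribution to $\tr(Q\dot\M)$ vanishes, and $\phi(v)=\tr(Q\dot\M)$ exactly. We apply the Cauchy-Schwarz inequality to $\M^{1/2}Q\M^{1/2}$ and $\M^{-1/2}\dot\M\M^{-1/2}$ and use Eq.\ (\ref{eq:hessian}). This yields
\begin{equation}
\phi(v)^2\;\leq\;\tr(Q\M Q\M)\;\tr\left(\M^{-1}\dot\M\,\M^{-1}\dot\M\right)\;\leq\;\tr(Q\M Q\M)\;W''(v,v)\;.
\label{eq:CS}
\end{equation}
Then, Eq.\ (\ref{eq:BL}) and $\langle A\rangle=0$ give
\begin{equation}
\left\langle\left[\tr\,Q\M_1(A)\right]^2\right\rangle\;\leq\;\left\langle\tr(Q\M Q\M)\right\rangle\;.
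\label{eq:variance}
\end{equation}
For $0\leq\M\leq\M'$ one has $\tr(Q\M Q\M)\leq\tr(Q\M Q\M')\leq\tr(Q\M'Q\M')$. By Eq.\ (\ref{eq:Mupper}) we may therefore replace $\M$ with $\M_0+\M_1(A)$ on the right-hand side.

We now choose $Q=\M_0^{-1}\M_1(h)\M_0^{-1}$, where $h$ is a fixed real transverse field, and we define
\begin{equation}
Y(h)=\M_0^{-1/2}\,\M_1(h)\,\M_0^{-1/2}\;.
\end{equation}
The right-hand side becomes the average of $\tr\{Y(h)[1+Y(A)]Y(h)[1+Y(A)]\}$, in which the terms linear in $A$ drop out. For a complex field $h$ we add the inequalities for its real and imaginary parts. The result is
\begin{equation}
\left\langle\left|\tr\,Y(h)^\dagger Y(A)\right|^2\right\rangle\;\leq\;\tr\,Y(h)^\dagger Y(h)+\left\langle\tr\,Y(h)\,Y(A)\,Y(h)^\dagger\,Y(A)\right\rangle\;.
\label{eq:closed}
\end{equation}
The two terms on the right are the free ghost loop and the ghost loop with one exact gluon propagator exchanged across it. All vertices are bare, and no remainder has been neglected.

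\subsection{Evaluation in Momentum Space}

Let $h$ be the mode (\ref{eq:modes}). By Eq.\ (\ref{eq:M}), the operator $Y(h)$ takes a ghost of momentum $k$ to momentum $k+p$, with amplitude $V^{-1/2}\,y_p(k)\,\ad\,t^b$, where
\begin{equation}
y_p(k)=\frac{\sum_\mu\epsilon_\mu\left(e^{-i(k+p)_\mu}-e^{ik_\mu}\right)}{2\,|\hat k|\,|\widehat{k+p}|}\;.
\label{eq:y}
\end{equation}
We set $y_p(k)=0$ for $k=0$ and for $k=-p$. Transversality makes the numerator vanish at both of these points. Subtracting its value at $k=0$, and using $|e^{ik_\mu}-1|=|\hat k_\mu|$, we see that it is at most $2|\hat k|$ in modulus. In the same way it is at most $2|\widehat{k+p}|$. Thus
\begin{equation}
|y_p(k)|\;\leq\;\frac{1}{\max\left(|\hat k|,|\widehat{k+p}|\right)}\;.
\label{eq:ybound}
\end{equation}

The operators $Y(h)$ of distinct modes are orthogonal in the trace scalar product.\footnote{For the two polarizations at $p=0$ this follows from the square symmetry of the lattice, which also makes their norms equal.} Their squared norm is the transverse ghost loop
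\begin{equation}
\Pi(p)=\frac{N_c}{V}\sum_k|y_p(k)|^2\;.
\end{equation}
The left-hand side of Eq.\ (\ref{eq:closed}) is then $\Pi(p)^2D(p)$. In the last term we expand both fields $A$ in modes and use $\sum_c\tr(\ad t^b\,\ad t^c\,\ad t^b\,\ad t^c)=N_c^2/2$ (no sum on $b$). We obtain
\begin{equation}
\Pi(p)^2D(p)\;\leq\;\Pi(p)+\frac{N_c^2}{2V}\sum_{q}\mathcal{K}(p,q)\,D(q)\;,\qquad
\mathcal{K}(p,q)=\frac1V\sum_k y_p(k)^*\,y_q(k)\,y_p(k+q)\,y_q(k+p)^*\;,
\end{equation}
where the term $q=0$ appears once for each polarization. In Appendix \ref{app:sums} we prove the estimates
\begin{equation}
|\mathcal{K}(p,q)|\leq\frac{6}{\max(\bar p,\bar q)^2}\;,\qquad\Pi(p)\geq\frac{N_c}{4\pi}\left[\ell(p)-c_1\right]\;,
\label{eq:estimates}
\end{equation}
with a numerical constant $c_1>0$. The first of these produces the kernel of Eq.\ (\ref{eq:sigmacont}). Indeed, with the lattice form-factor
\begin{equation}
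\sigma_1(p)=\frac{N_c}{2V}\sum_q\frac{n_q\,D(q)}{\max(\bar p,\bar q)^2}\;,
\label{eq:sigmalat}
\end{equation}
we arrive at
\begin{equation}
\Pi(p)^2\,D(p)\;\leq\;\Pi(p)+6\,N_c\,\sigma_1(p)\;.
\label{eq:key}
\end{equation}
This is the exact counterpart of the ghost-loop approximation $D=1/\Pi$ to the gluon DSE. The correction to it is controlled by the same one-loop form-factor that enters the no-pole analysis of Ref.\ \cite{CDV}.

\subsection{Infrared Behavior of $D(p)$}

We can now prove Eq.\ (\ref{eq:main}) by iterating Eq.\ (\ref{eq:key}) twice. For $\ell(p)\geq2c_1$ we divide by $\Pi^2$ and use the second estimate in Eq.\ (\ref{eq:estimates}). For $\ell(p)<2c_1$ we use Eq.\ (\ref{eq:apriori}). In both cases
\begin{equation}
N_c\,D(p)\;\leq\;\frac{4\pi}{\ell(p)}+\frac{C}{\ell(p)^2}\left[\frac1\gamma+\sigma_1(p)\right]\;.
\label{eq:iterate}
\end{equation}

Suppose that $N_cD(q)\leq B\,\ell(q)^{-s}$ for all $q$, with $s=0$ or $1$. The number of momenta with $\bar q\leq r$ is at most $CVr^2$. Hence the terms with $\bar q\leq\bar p$ contribute at most $CB$ to $\sigma_1(p)$. The other terms fall into the shells $2^{2-j}<\bar q\leq2^{3-j}$, with $1\leq j\leq C\ell(p)$, and the $j$-th shell contributes at most $CB\,j^{-s}$. Therefore
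\begin{equation}
\sigma_1(p)\leq CB\,\ell(p)\quad\mbox{for}\ s=0\;,\qquad\qquad\sigma_1(p)\leq CB\ln[2\ell(p)]\quad\mbox{for}\ s=1\;.
\label{eq:shells}
\end{equation}
By Eq.\ (\ref{eq:apriori}), the case $s=0$ applies with $B=12/\gamma$. Then Eq.\ (\ref{eq:iterate}) shows that the case $s=1$ applies with $B=C/\gamma$. Inserting the second bound (\ref{eq:shells}) in Eq.\ (\ref{eq:iterate}), we obtain Eq.\ (\ref{eq:main}).

\vskip 3mm
Let us note three consequences. First, since $\ell(0)=\ln(2L)$, the zero mode satisfies
\begin{equation}
\limsup_{L\to\infty}\;g^2N_c\,\mathcal{D}(0)\,\ln L\;\leq\;4\pi\;.
\end{equation}
Second, any infinite-volume limit of the measures $V^{-1}\sum_pD(p)\,\delta_p$ has a density that obeys Eq.\ (\ref{eq:main}) with $\bar p=|\hat p|$. For this density
\begin{equation}
\limsup_{p\to0}\;g^2N_c\,\mathcal{D}(p)\,\ln(1/|p|)\;\leq\;4\pi\;.
\end{equation}
No regularity of the propagator has been assumed. Both bounds survive the 't~Hooft limit at fixed $\beta/N_c^2$, in which Eq.\ (\ref{eq:zwanziger}) becomes empty.

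Third, the higher correlation functions vanish as well. In a log-concave measure every linear function satisfies $\langle|\phi|^n\rangle^{1/n}\leq Cn\langle\phi^2\rangle^{1/2}$ \cite{Borell}. Thus, by H\"older's inequality, any correlation function of $n$ normalized modes with $\bar p\leq r\leq1$ is bounded by $(Cn)^n[\gamma N_c\ln(8/r)]^{-n/2}$.

\section{The Gluon Propagator Beyond the Strongly Coupled Wilson Action}
\label{sec:beyond}

\subsection{The Continuum Theory and the Massive Theory}

The action has entered only through its symmetries and Eq.\ (\ref{eq:hyp}). Two other cases are therefore covered.

In continuum $2d$ Yang-Mills theory, the holonomies along the links of a grid of spacing $a$ are distributed exactly according to the lattice action $S=-\sum_P\ln k_t(U_P)$, where $k_t$ is the heat kernel on SU($N_c$) and $t\propto g^2a^2$ \cite{Migdal,Sengupta}. For $t\to\infty$, the function $\ln k_t$ and its first two derivatives tend uniformly to zero. The first two derivatives of $U_P$ with respect to $A$ are bounded (see Appendix \ref{app:hess}), so that $\kappa$ can be taken arbitrarily small. Thus Eq.\ (\ref{eq:main}) holds for the continuum theory, at any $g$, if the gauge is fixed on a grid with $ga$ above a threshold depending only on $N_c$.

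One can also add a term $m^2\|A\|^2/2$ to the Wilson action in Eq.\ (\ref{eq:measure}). Then $\kappa=\max(0,4\beta/N_c-m^2)$, and Eq.\ (\ref{eq:main}) holds at any $\beta$ for $m^2>4\beta/N_c-N_c/12$. In this case the tree-level propagator is massive, yet the exact one vanishes at zero momentum.

\subsection{Arbitrary Couplings}

Here we drop the condition $\gamma>0$ and allow any $\kappa>0$. Let $C_P$ be the smallest constant for which $\Var\,F\leq C_P\langle\|\partial F/\partial A\|^2\rangle$ holds for all smooth $F$ in the measure (\ref{eq:measure}). Its inverse is the spectral gap of the Langevin dynamics confined to the chosen region. We prove that
\begin{equation}
\Pi(p)^2\,D(p)\;\leq\;\left(3+4\kappa C_P\right)\left[\Pi(p)+6N_c\,\sigma_1(p)\right]\;.
\label{eq:allbeta}
\end{equation}

To this end we use a Gaussian decomposition of the type employed in Ref.\ \cite{BB}. Let $Z=A+\xi/\sqrt{2\kappa}$, where $\xi$ is an independent standard Gaussian vector in $\mathcal{T}$. Given $Z$, the field $A$ has effective action $W+\kappa\|A-Z\|^2$, whose second derivative is at least $\kappa\|v\|^2+\tr(\M^{-1}\dot\M)^2$. Hence Eqs.\ (\ref{eq:BL}) and (\ref{eq:CS}) apply to the conditional measure. They show that its covariance matrix is at most $1/\kappa$, and that
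\begin{equation}
\left\langle\Var(\phi|Z)\right\rangle\leq\left\langle\tr(Q\M Q\M)\right\rangle\;.
\end{equation}
The conditional mean $E(\phi|Z)$ has gradient $2\kappa\,\mathrm{Cov}(\phi,A|Z)$, whose squared norm is then at most $4\kappa\Var(\phi|Z)$. Since $A$ and $\xi$ are independent, the distribution of $Z$ satisfies the Poincar\'e inequality with constant $C_P+1/(2\kappa)$. Therefore
\begin{equation}
\Var\,\phi=\left\langle\Var(\phi|Z)\right\rangle+\Var\,E(\phi|Z)\;\leq\;\left(3+4\kappa C_P\right)\left\langle\tr(Q\M Q\M)\right\rangle\;.
\end{equation}
This replaces Eq.\ (\ref{eq:variance}), and Eq.\ (\ref{eq:allbeta}) follows as before.

We also have $D(p)\leq C_P$. By Eq.\ (\ref{eq:shells}) with $s=0$, we conclude that $\ell(p)D(p)$ is bounded, uniformly in $p$ and $L$, at any coupling for which $C_P$ is bounded in $L$. We have not proven that this is so at large $\beta$. A logarithmic Sobolev inequality at all couplings is known for the $2d$ theory without gauge fixing \cite{PS}, but it does not transfer directly, because the gauge-fixing map is discontinuous.

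\section{The Restriction to the Gribov Region without the Measure}
\label{sec:examples}

In this Section we show that the results above could not have been obtained from the condition $A\in\Omega$, or even from $A\in\Lambda$.

Consider the function $u$ of Eq.\ (\ref{eq:fw}) along a closed loop of $n$ links, and let $\lambda=\oint|j|\,\dd t$. For any point $u_0$ on the loop we have $\oint u^{-1}\dd u=\oint(u^{-1}-u_0^{-1})\,\dd u$. In the Hilbert-Schmidt norm, the loop has length $\lambda/\sqrt2$ and stays within half this distance of $u_0$. Thus, for any $X$ in su($N_c$),
\begin{equation}
\left|X\cdot\oint u^{-1}\dd u\right|\;\leq\;\frac12\,\|X\|_{\rm op}\,\lambda^2\;\leq\;\frac n2\,\|X\|_{\rm op}\oint|j|^2\,\dd t\;.
\label{eq:loop}
\end{equation}
Below we use $\tau=\mathrm{diag}(i,-i,0,\ldots,0)$, for which $\|\tau\|_{\rm op}=1$ and $|\tau|^2=4$.

Applying Eq.\ (\ref{eq:loop}) to each row of the lattice, we see that the constant field $A_{x,1}=\tau/L$, $A_{x,2}=0$ has $f_w\geq0$ for all $w$. It therefore belongs to $\Lambda$. Averaging it over color and lattice rotations gives an invariant ensemble with
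\begin{equation}
D(0)=\frac{2}{N_c^2-1}\qquad\mbox{for every}\ L\;.
\end{equation}

Next, let $A$ be the lattice curl of a field $\psi_P$ defined on plaquettes. Applying Eq.\ (\ref{eq:loop}) to each plaquette, we find $A\in\Lambda$ whenever $\|\psi_P\|_{\rm op}\leq1/8$ for all $P$. Take $\psi=(\tau/8)\cos(q\cdot x+\theta)$, with a uniform phase $\theta$ and a random color rotation. Choose $q\neq0$ with a rotation-invariant probability $\nu(q)$, and take $A=0$ with the remaining probability. This ensemble has $D(q)=V\hat q^2\,\nu(q)/[32(N_c^2-1)]$. Hence every non-negative function with the rotation symmetry of the lattice, with $D(0)=0$ and with
\begin{equation}
\frac1V\sum_{q\neq0}\frac{D(q)}{\hat q^2}\;\leq\;\frac{1}{32\,(N_c^2-1)}\;,
\end{equation}
is the propagator of an invariant ensemble in $\Lambda$. For example, $D$ may equal $1/[8(N_c^2-1)]$ at the four smallest nonzero momenta, for every $L$. In infinite volume it may have narrow peaks of arbitrary height accumulating at $q=0$.

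Thus, up to the value of the constant, an integral bound like Eq.\ (\ref{eq:zwanziger}) is all that the restriction implies for the propagator at nonzero momenta. The regularity assumed in Ref.\ \cite{CDV} cannot be dispensed with in an argument that uses only the restriction.

\section{Conclusion}
\label{sec:concl}

We have proven that the Landau-gauge gluon propagator of strongly coupled $2d$ SU($N_c$) lattice Yang-Mills theory tends to zero in the IR, at least as fast as $4\pi/[g^2N_c\ln(1/|p|)]$, and that its zero mode vanishes at least as $1/\ln L$. The statement concerns the exact propagator in the logarithmic gauge, for the absolute minima as well as for Gribov's measure. It requires no hypothesis on vertices or on the smoothness of $\mathcal{D}(p)$. Within this range of couplings it supplies the limit that was assumed in Ref.\ \cite{CDV} and that is not contained in the integral bound of Ref.\ \cite{Zw13}.

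The mechanism also differs from the one in those works, where a massive gluon is excluded because it would make the ghost form-factor too large. Here, positivity of $\M$ makes $-\ln\det\M$ convex, and its curvature suppresses each IR mode separately. The role of two dimensions is the divergence of the ghost loop $\Pi(p)$. For $d=3$ and 4 this loop is IR finite and does not force $\mathcal{D}(0)$ to vanish.

Several questions remain open. We have not treated the standard linear definition of the gluon field, nor copies selected by a numerical algorithm. At weak coupling, and without a mass term, our result is conditional on a spectral gap. Finally, we do not expect the logarithmic rate to be attained, since the data suggest a power law. A proof of the latter would probably require replacing the free ghost loop in Eq.\ (\ref{eq:key}) with a dressed one.

\appendix

\section{The Faddeev-Popov Formula for the Fundamental Modular Region}
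\label{app:FP}

We first justify the description of $\mathcal{B}$. If $X$ has eigenvalues $i\theta_j$, then $\|\ad X\|_{\rm op}=\max(\theta_j-\theta_k)$. When $\theta_j-\theta_k\geq2\pi$, the replacement $(\theta_j,\theta_k)\to(\theta_j-2\pi,\theta_k+2\pi)$ gives another logarithm of $e^X$. It is shorter if the inequality is strict, and equally long otherwise. Conversely, for $X\in\mathcal{B}$ there is a number $c$ with $|\theta_j-c|<\pi$ for all $j$, and $X$ has the same eigenspaces as $e^X$. Any other logarithm therefore commutes with $X$ and has eigenvalues $i(\theta_j+2\pi n_j)$, where the integers $n_j$ sum to zero and do not all vanish. It is strictly longer, because
\begin{equation}
\sum_j(\theta_j+2\pi n_j)^2-\sum_j\theta_j^2=4\pi\sum_jn_j\left(\theta_j-c+\pi n_j\right)>0\;.
\end{equation}

Now let $\mathcal{G}_0$ be the group of gauge transformations equal to 1 at the origin, and consider the map $\Phi(w,A)=(e^A)^w$ on $\mathcal{G}_0\times\mathcal{T}_{\mathcal B}$. This is a smooth map between manifolds of equal dimension, so it sends null sets to null sets. Every orbit has an absolute minimum, and hence $\Phi(\mathcal{G}_0\times\Lambda)$ is the whole configuration space. The convex set $\Lambda$ must then have a nonempty interior. Its boundary is a null set and can be discarded.

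On the interior of $\Lambda$ the map $\Phi$ is injective, by the argument familiar from the continuum \cite{vanBaal}. Indeed, two points with the same image give $f_w(A)=0$ for some $w\in\mathcal{G}_0$ and some interior point $A$. A concave function that is non-negative on $\Lambda$ and vanishes at an interior point vanishes on all of $\Lambda$. In particular $f_w(0)=\frac12\sum_e\rho(w_xw_y^{-1})^2=0$. Thus $w$ is constant, and $w=1$.

It remains to find the Jacobian. By invariance of the Haar measure it is enough to take $w=1$, where the differential of $\Phi$, in logarithmic coordinates, is $(\omega,v)\mapsto v+\delta_\omega A$. This is the identity on $\mathcal{T}$. The divergence identifies the quotient by $\mathcal{T}$ with the fields of zero mean, and on this quotient the differential is $\omega\mapsto\M\omega$. Since $\M$ annihilates constants, the Jacobian equals $\det\M\,\prod_eJ(A_e)$ up to a factor independent of $A$. For a gauge-invariant action the integral over $\mathcal{G}_0$ is trivial, and we obtain Eq.\ (\ref{eq:measure}) on $\Lambda$.

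\section{Second Derivatives of the Haar Measure and of the Wilson Action}
\label{app:hess}

We can write $-\ln J(X)=\tr\,\varphi(i\,\ad X)$, where
\begin{equation}
\varphi(t)=-\ln\frac{\sin(t/2)}{t/2}=-\sum_{n\geq1}\ln\left(1-\frac{t^2}{4\pi^2n^2}\right)\;,\qquad|t|<2\pi\;.
\end{equation}
The expansion of $\varphi$ in powers of $t^2$ has positive coefficients and starts with $t^2/24$. Hence $\varphi(t)-t^2/24$ is convex. The trace of a convex function of a Hermitian matrix is convex in the matrix, and $\tr(i\,\ad X)^2=N_c|X|^2$. Thus $-\ln J(X)-N_c|X|^2/24$ is convex on $\mathcal{B}$, as used in Eq.\ (\ref{eq:hessian}).

For the action we use Duhamel's formula, in which all the exponentials are unitary. It shows that the first $s$-derivative of $e^{\pm(A_e+sv_e)}$ has Hilbert-Schmidt norm at most $\|v_e\|_{\rm HS}=|v_e|/\sqrt2$, and that the second has trace norm at most $\|v_e\|_{\rm HS}^2$. Therefore
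\begin{equation}
\left|\frac{\dd^2}{\dd s^2}\,\tr\,U_P\right|\;\leq\;\Bigl(\sum_{e\in P}\|v_e\|_{\rm HS}\Bigr)^2\;\leq\;2\sum_{e\in P}|v_e|^2\;.
\end{equation}
Each link belongs to two plaquettes, which gives $|S''(v,v)|\leq(4\beta/N_c)\|v\|^2$.

\section{Estimates of the Lattice Sums}
\label{app:sums}

Here we prove the two inequalities (\ref{eq:estimates}). In the sum defining $\mathcal{K}$ only the terms with $k$, $k+p$, $k+q$ and $k+p+q$ all nonzero contribute. By Eq.\ (\ref{eq:ybound}), the product $|y_p(k)\,y_p(k+q)|$ is bounded by the inverse of $|\hat k||\widehat{k+q}|$, and also by the inverse of $|\widehat{k+p}||\widehat{k+p+q}|$. For the other two factors we write
\begin{equation}
|y_q(k)\,y_q(k+p)|\leq\frac12\,|y_q(k)|^2+\frac12\,|y_q(k+p)|^2\;.
\end{equation}
We combine the first term with the first bound, and the second term with the second bound. After a shift of $k$ in the latter, we find
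\begin{equation}
|\mathcal{K}(p,q)|\;\leq\;\frac1V\sum_{k\neq0,-q}\frac{1}{|\hat k|\,|\widehat{k+q}|\,\max\left(|\hat k|,|\widehat{k+q}|\right)^2}\;\leq\;\frac2V\sum_{k\neq0}\frac{1}{|\hat k|\,\max\left(|\hat k|,|\hat q|/2\right)^3}\;.
\end{equation}
In the last step we used the symmetry $k\to-k-q$ to restrict to $|\hat k|\leq|\widehat{k+q}|$, together with the triangle inequality $|\hat q|\leq|\hat k|+|\widehat{k+q}|$. There are at most $8j$ momenta with $\max_\mu|k_\mu|=2\pi j/L$, and for them $|\hat k|\geq4j/L$. Hence
\begin{equation}
|\mathcal{K}(p,q)|\;\leq\;\frac4L\sum_{j\geq1}\max\left(4j/L,\,|\hat q|/2\right)^{-3}\;.
\end{equation}
For $q\neq0$ this is at most $\int_0^\infty\dd t\,\max(t,|\hat q|/2)^{-3}=6/\hat q^2=6/\bar q^2$. For $q=0$ it equals $\zeta(3)L^2/16<6/\bar q^2$. Exchanging the roles of $p$ and $q$ gives the bound $6/\bar p^2$ as well, and the first inequality follows.

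For the second inequality we may assume $\bar p\leq1/8$, since otherwise it is trivial for $c_1$ large enough. We keep in $\Pi(p)$ only the momenta with $4\bar p\leq|k|\leq1$. For these $|p|\leq2\bar p\leq|k|/2$. Half the numerator in Eq.\ (\ref{eq:y}) is then $-i\,\epsilon\cdot k+O(\bar p+|k|^3)$, while $\hat k^2\,\widehat{(k+p)}{}^2=|k|^4[1+O(\bar p/|k|+k^2)]$ and is bounded below by a constant times $|k|^4$. Thus
\begin{equation}
|y_p(k)|^2=\frac{|\epsilon\cdot k|^2}{|k|^4}+O\left(1+\frac{\bar p}{|k|^3}\right)\;.
\end{equation}
The error term, summed over $k$ and divided by $V$, is bounded by a constant. In the main term the square symmetry allows us to replace $|\epsilon\cdot k|^2$ with $k^2/2$. The momentum spacing $2\pi/L$ is less than $2\bar p$, so comparison with the integral gives
\begin{equation}
\frac{\Pi(p)}{N_c}\;\geq\;\frac12\int_{4\bar p\leq|k|\leq1}\frac{\dd^2k}{(2\pi)^2}\,\frac{1}{k^2}-C\;\geq\;\frac{\ell(p)-c_1}{4\pi}\;.
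\end{equation}

\begin{thebibliography}{99}

\bibitem{AvS} R.~Alkofer and L.~von Smekal, Phys.\ Rept.\ {\bf 353}, 281 (2001).
\bibitem{VZ} N.~Vandersickel and D.~Zwanziger, Phys.\ Rept.\ {\bf 520}, 175 (2012).
\bibitem{Pereira} A.~D.~Pereira, arXiv:2611.10303.
\bibitem{Zw02} D.~Zwanziger, Phys.\ Rev.\ D {\bf 65}, 094039 (2002).
\bibitem{LvS} C.~Lerche and L.~von Smekal, Phys.\ Rev.\ D {\bf 65}, 125006 (2002).
\bibitem{Boucaud} Ph.~Boucaud {\it et al.}, JHEP {\bf 06}, 099 (2008).
\bibitem{ABP} A.~C.~Aguilar, D.~Binosi and J.~Papavassiliou, Phys.\ Rev.\ D {\bf 78}, 025010 (2008).
\bibitem{Maas07} A.~Maas, Phys.\ Rev.\ D {\bf 75}, 116004 (2007), arXiv:0704.0722.
\bibitem{CM08} A.~Cucchieri and T.~Mendes, Phys.\ Rev.\ Lett.\ {\bf 100}, 241601 (2008), arXiv:0712.3517.
\bibitem{CM11} A.~Cucchieri and T.~Mendes, arXiv:1101.4779.
\bibitem{CM10} A.~Cucchieri and T.~Mendes, Phys.\ Rev.\ D {\bf 81}, 016005 (2010), arXiv:0904.4033.
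\bibitem{MPSSS} A.~Maas, J.~M.~Pawlowski, D.~Spielmann, A.~Sternbeck and L.~von Smekal, Eur.\ Phys.\ J.\ C {\bf 68}, 183 (2010), arXiv:0912.4203.
\bibitem{Maas09} A.~Maas, Phys.\ Rev.\ D {\bf 79}, 014505 (2009), arXiv:0808.3047.
\bibitem{Gribov} V.~N.~Gribov, Nucl.\ Phys.\ B {\bf 139}, 1 (1978).
\bibitem{DSVV} D.~Dudal, S.~P.~Sorella, N.~Vandersickel and H.~Verschelde, Phys.\ Lett.\ B {\bf 680}, 377 (2009), arXiv:0808.3379.
\bibitem{CDV} A.~Cucchieri, D.~Dudal and N.~Vandersickel, Phys.\ Rev.\ D {\bf 85}, 085025 (2012), arXiv:1202.1912.
\bibitem{HMvS} M.~Q.~Huber, A.~Maas and L.~von Smekal, JHEP {\bf 11}, 035 (2012), arXiv:1207.0222.
\bibitem{Zw13} D.~Zwanziger, Phys.\ Rev.\ D {\bf 87}, 085039 (2013), arXiv:1209.1974.
\bibitem{DZ} G.~Dell'Antonio and D.~Zwanziger, Nucl.\ Phys.\ B {\bf 326}, 333 (1989).
\bibitem{Zw91} D.~Zwanziger, Nucl.\ Phys.\ B {\bf 364}, 127 (1991).
\bibitem{TW} M.~Tissier and N.~Wschebor, Phys.\ Rev.\ D {\bf 84}, 045018 (2011), arXiv:1105.2475.
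\bibitem{FN} S.~Furui and H.~Nakajima, Phys.\ Rev.\ D {\bf 69}, 074505 (2004).
\bibitem{Ilgenfritz} E.-M.~Ilgenfritz, C.~Menz, M.~M\"uller-Preussker, A.~Schiller and A.~Sternbeck, Phys.\ Rev.\ D {\bf 83}, 054506 (2011), arXiv:1010.5120.
\bibitem{STSF} M.~A.~Semenov-Tyan-Shanskii and V.~A.~Franke, Zap.\ Nauchn.\ Sem.\ LOMI {\bf 120}, 159 (1982).
\bibitem{Zw82} D.~Zwanziger, Nucl.\ Phys.\ B {\bf 209}, 336 (1982).
\bibitem{vanBaal} P.~van Baal, Nucl.\ Phys.\ B {\bf 369}, 259 (1992).
\bibitem{GOZ} J.~Greensite, \v{S}.~Olejn\'{\i}k and D.~Zwanziger, JHEP {\bf 05}, 070 (2005), arXiv:hep-lat/0407032.
\bibitem{KM} Y.-H.~Kim and R.~J.~McCann, J.\ Reine Angew.\ Math.\ {\bf 664}, 1 (2012).
\bibitem{SZZ} H.~Shen, R.~Zhu and X.~Zhu, Commun.\ Math.\ Phys.\ {\bf 400}, 805 (2023), arXiv:2204.12737.
\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, J.\ Funct.\ Anal.\ {\bf 22}, 366 (1976).
\bibitem{BoLe} S.~G.~Bobkov and M.~Ledoux, Geom.\ Funct.\ Anal.\ {\bf 10}, 1028 (2000).
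\bibitem{Borell} C.~Borell, Ark.\ Mat.\ {\bf 12}, 239 (1974).
\bibitem{Migdal} A.~A.~Migdal, Sov.\ Phys.\ JETP {\bf 42}, 413 (1975).
\bibitem{Sengupta} A.~Sengupta, Mem.\ Amer.\ Math.\ Soc.\ {\bf 126}, no.\ 600 (1997).
\bibitem{BB} R.~Bauerschmidt and T.~Bodineau, J.\ Funct.\ Anal.\ {\bf 276}, 2582 (2019).
\bibitem{PS} J.~Piazza and H.~Shen, arXiv:2610.35286.

\end{thebibliography}

\end{document}
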